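\documentclass{amsart}
\usepackage{amssymb,enumerate,array}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\argmin}{\operatornamewithlimits{argmin}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Inverse learning for the Calder\'on problem]{Optimal rates in statistical
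inverse learning for the Calder\'on problem: every average is logarithmically
ill-posed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat Calder\'on's inverse conductivity problem as a non-linear statistical
inverse learning problem, in which the kernel of the Dirichlet-to-Neumann map is
observed with noise at $m$ random pairs of boundary points. In the linearized
problem, the mean of the conductivity and each of its Fourier coefficients can be
estimated at rate $m^{-1/2}$. We show that in the non-linear problem no average
can be estimated at a polynomial rate. In every dimension $d\ge2$, over a ball of
the Sobolev space $H^\al$ with $\al\ge d+5$, the minimax rate is exactly
$(\log m)^{-2\al}$ for every non-trivial linear functional with a weight in
$H^\al$. In the norm of $H^{-s}$, $s\ge0$, it is $(\log m)^{-\min(\al+s,2\al)}$.
One Tikhonov estimator attains all these rates. The proofs rest on a sharp
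stability estimate in $H^{-\al}$ and on a construction of almost invisible
conductivities with a shifted mean. The construction also shows that the
tangential cone condition fails for impedance tomography, whatever its constant.
\end{abstract}
\maketitle

\section{Introduction}

Consider a non-linear operator equation $A(f)=g$, where $f$ belongs to a Hilbert
space $\HH_1$ and $g$ is a function on a set $X$. In \emph{statistical inverse
learning} the function $g$ is available only through a sample
\begin{equation}\label{model}
 y_i=A(f_\rho)(x_i)+\eps_i,\qquad i=1,\dots,m,
\end{equation}
with independent random design points $x_i$ and centered noise $\eps_i$. The
standard estimator of the true solution $f_\rho$ is the Tikhonov minimizer
\begin{equation}\label{tik}
 f_{m,\la}\in\argmin_{f\in\DD(A)}\Big\{\frac1m\sum_{i=1}^m
 |A(f)(x_i)-y_i|^2+\la\norm f_{\HH_1}^2\Big\}.
\end{equation}

Rastogi, Blanchard and Math\'e \cite{RBM} proved that it converges at the rates
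known from the linear theory \cite{BM}, provided that $f_\rho$ satisfies a source
condition with respect to $A'(f_\rho)$ and a smallness condition. Much of the
theory of non-linear inverse problems has this form: a hypothesis ties $A$ to its
derivative, and conclusions about the derivative are transferred to $A$. The
tangential cone condition \cite{HNS} is one such hypothesis. One wants to know
how far the linearization can be trusted for a concrete differential equation,
when nothing but ordinary smoothness of $f_\rho$ is assumed.

We study this question for Calder\'on's problem \cite{Cal}, the model of
electrical impedance tomography. A conductivity $\ga=1+f$ is to be found from
boundary measurements. Its recovery in norm is known to be only logarithmically
stable. The linearized problem suggests that this concerns fine details alone,
because there each Fourier coefficient of $f$ is a bounded linear functional of
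the data. The mean conductivity, or any fixed low-pass version of the image,
should then be estimable at rate $m^{-1/2}$.

Our objective is to show that this is false, and to find the true rate. Let
$\FF_R$ be a ball of conductivities of Sobolev smoothness $\al$. For \emph{every}
non-trivial weight $\psi\in H^\al$ we prove that
\begin{equation}\label{main}
 \inf_{\hat L}\sup_{f_\rho\in\FF_R}
 \Big(\EE\Big|\hat L-\int f_\rho\psi\Big|^2\Big)^{1/2}\asymp(\log m)^{-2\al},
\end{equation}
where the infimum is over all estimators. Thus the mean, a Fourier coefficient
and a local average are equally hard to learn. In $H^{-s}$ the minimax rate
improves with $s$ up to $s=\al$ and then stays at $(\log m)^{-2\al}$. The
estimator \eqref{tik} attains all these rates. The barrier $(\log m)^{-2\al}$ has
no counterpart in the linearized problem.

We now describe the closest earlier results; see also Table~\ref{table}.
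Uniqueness is due to Sylvester and Uhlmann \cite{SU} for $d\ge3$ and to Nachman
\cite{Nach} for $d=2$. Alessandrini \cite{Al88} proved logarithmic stability,
Novikov \cite{Nov} improved the exponent for potentials, and Hohage and Weidling
\cite{HW} derived logarithmic rates for Tikhonov regularization in a related
scattering problem. Mandache \cite{Man} showed that the logarithm cannot be
avoided; see also \cite{KRS}. Abraham and Nickl \cite{AN} obtained statistical
upper and lower bounds of logarithmic type, with different exponents. These lower
bounds concern norms. Their mechanism is already present in the linearized
problem, and they give no information about a fixed average.

The search for stable functionals of the conductivity is among the open issues
discussed in \cite{Al07}. Alessandrini and Cabib \cite{AC} showed by
homogenization that averages are discontinuous functions of the data if the
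conductivities are merely bounded. A smoothness bound restores continuity, and to
our knowledge it was not known whether the modulus is then of H\"older type. On
the statistical side, functionals can be estimated at rate $m^{-1/2}$ in several
other non-linear problems \cite{MNP}, and in Calder\'on's problem for
finite-dimensional classes of piecewise constant conductivities \cite{Bohr}. In
the Darcy problem slower rates occur when the Fisher information vanishes
\cite{NP,LCH}. For the mean in \eqref{main} the information at $f=0$ is positive.
That a finite information bound need not be attainable was observed, in other
models, by Ritov and Bickel \cite{RB}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|m{2.3cm}|m{3.4cm}|m{2.4cm}|c|}
\hline
 & Operator and class & Target & Rate\\ \hline
Rastogi et al.\ \cite{RBM} & General; source condition of order
$r\in[\frac12,1]$, eigenvalue decay $j^{-b}$ & $f$ in $\HH_1$ &
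$m^{-\frac{br}{2br+b+1}}$\\ \hline
Abraham and Nickl \cite{AN} & Calder\'on; white noise of level $m^{-1/2}$ &
$f$ in $L^\infty$ & some power of $1/\log m$\\ \hline
Proposition~\ref{prop:lin} & Linearized Calder\'on & Mean, Fourier coefficients &
$m^{-1/2}$\\ \hline
Corollary~\ref{cor:minimax} & Calder\'on; $H^\al$ ball & Every $\int f\psi$ &
$(\log m)^{-2\al}$\\ \hline
Corollary~\ref{cor:minimax} & Calder\'on; $H^\al$ ball & $f$ in $H^{-s}$ &
$(\log m)^{-\min(\al+s,2\al)}$\\ \hline
\end{tabular}
\medskip
\caption{Rates of convergence. The last two are exact minimax rates.}
\label{table}
\end{table}

Section~\ref{sec:setup} introduces the model. Section~\ref{sec:stab} states the
two deterministic theorems behind \eqref{main} and their consequence for the
tangential cone condition. The upper and lower rates are given in
Section~\ref{sec:rates} and discussed in Section~\ref{sec:disc}. The appendices
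contain the proofs.

\section{Setup and basic definitions}\label{sec:setup}

Let $d\ge2$, and let $\Omega_0$ and $\Omega$ be smooth bounded domains in $\RR^d$
with $\overline\Omega_0\subset\Omega$. After rescaling,
$\overline\Omega\subset(-\pi,\pi)^d$. We regard distributions with compact
support in $\Omega$ as distributions on the torus $\TT^d=(\RR/2\pi\ZZ)^d$ and put
\[
 \hat h(\xi)=\inner{h,e^{-i\xi\cdot z}},\qquad
 \norm h_s^2=\sum_{\xi\in\ZZ^d}\inner\xi^{2s}|\hat h(\xi)|^2,\qquad
 \inner\xi=(1+|\xi|^2)^{1/2}.
\]
The pairing $\inner{\cdot,\cdot}$ is bilinear, and $z$ denotes a point of
$\Omega$. The constants $c,C>0$ may change from line to line. They never depend
on $m$ or on the index $n$ of a sequence.

\begin{assumption}[Conductivities]\label{ass:cond}
The integer $\al$ satisfies $\al\ge d+5$, and $K>1$. The space $\HH_1$ consists
of the real $f\in H^\al(\TT^d)$ supported in $\overline\Omega_0$, with norm
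$\norm\cdot_\al$. We set
\[
 \DD(A)=\{f\in\HH_1:K^{-1}\le1+f\le K\},\qquad
 \FF_R=\{f\in\DD(A):\norm f_\al\le R\}.
\]
\end{assumption}

For $\ga=1+f$ we call $u\in H^1(\Omega)$ \emph{$\ga$-harmonic} if
$\dv(\ga\nabla u)=0$. The Dirichlet-to-Neumann map $\Lambda_\ga$ is defined by
$\inner{\Lambda_\ga\varphi,\varphi'}=\int_\Omega\ga\nabla u\cdot\nabla u'$, where
$u,u'$ are $\ga$-harmonic with boundary values $\varphi,\varphi'$. If $u_j$ is
$\ga_j$-harmonic with boundary value $\varphi_j$, then Green's formula gives
Alessandrini's identity
\begin{equation}\label{aless}
 \inner{(\Lambda_{\ga_1}-\Lambda_{\ga_2})\varphi_1,\varphi_2}
 =\int_\Omega(\ga_1-\ga_2)\nabla u_1\cdot\nabla u_2 .
\end{equation}
We let $X=\partial\Omega\times\partial\Omega$, equipped with surface measure, and
define $A(f)$ as the integral kernel of $\Lambda_{1+f}-\Lambda_1$. So
$A(f)(p,p')$ is the change in the current at $p'$ when a point voltage is applied
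at $p$.

\begin{proposition}\label{prop:forward}
For every $N$, the operator $A$ maps $\DD(A)$ into a bounded subset of $C^N(X)$.
Its first and second derivatives from $L^\infty(\Omega_0)$ to $C^N(X)$ exist and
are bounded on $\DD(A)$. If $u,u'$ are $(1+f)$-harmonic with boundary values
$\varphi,\varphi'$, then
\begin{equation}\label{deriv}
 \inner{A'(f)h,\varphi\otimes\varphi'}=\int h\,\nabla u\cdot\nabla u',
 \qquad \norm{\nabla u}_{L^2(\Omega_0)}\le C\norm\varphi_{L^1(\partial\Omega)}.
\end{equation}
\end{proposition}

In particular $A$ takes values in the reproducing kernel Hilbert space
$\HH_2=H^d(X)$, whose kernel is bounded. The problem therefore belongs to the
framework of \cite{RBM}.

\begin{assumption}[Design and noise]\label{ass:noise}
The points $x_i=(p_i,p_i')$ in \eqref{model} are independent, with a density
$\varrho$ on $X$ that is bounded away from zero. The $\eps_i$ are independent
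$N(0,\sigma^2)$ variables, independent of the design, with $\sigma>0$.
\end{assumption}

Both assumptions are in force throughout. We write $\PP_f$ and $\EE_f$ for
probability and expectation when $f_\rho=f$.

\section{Stability}\label{sec:stab}

The proofs for this section are in Appendix~\ref{app:stab}. The first result is a
stability estimate in the weak norm $\norm\cdot_{-\al}$.

\begin{theorem}\label{thm:stab}
For every $R>0$ there is a constant $C$ with the following property. If
$f_1,f_2\in\FF_R$ and
$\norm{\Lambda_{1+f_1}-\Lambda_{1+f_2}}_{H^{1/2}\to H^{-1/2}}\le\delta\le1/2$,
then
\[
 \norm{f_1-f_2}_{-\al}\le C\,(\log(1/\delta))^{-2\al}.
\]
\end{theorem}

By interpolation with $\norm{f_1-f_2}_\al\le2R$, it follows that
\begin{equation}\label{stab-s}
 \norm{f_1-f_2}_{-s}\le C(\log(1/\delta))^{-\min(\al+s,2\al)},\qquad s\ge0.
\end{equation}
The operator norm in the theorem is at most
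$C\norm{A(f_1)-A(f_2)}_{L^2(X)}$. The second result shows that the exponent
$2\al$ cannot be improved for any single linear functional, even if the data are
compared in the supremum norm.

\begin{theorem}\label{thm:invisible}
Let $f_0$ be an interior point of $\DD(A)$ that is constant on a non-empty open
set $O\subset\Omega_0$. Let $\psi$ be real, continuous and not identically zero
on $O$, and let $\eps>0$. Then for all large $n$ there is $h_n\in C_c^\infty(O)$
such that $f_0+h_n\in\DD(A)$,
\[
 \norm{h_n}_\al\le\eps,\qquad \norm{h_n}_0\ge cn^{-\al},\qquad
 \norm{h_n}_\infty\le Cn^{1/2-\al},
\]
and
\[
 \norm{A(f_0+h_n)-A(f_0)}_\infty\le Ce^{-2n},\qquad
 \Big|\int h_n\psi\Big|\ge c\,n^{-2\al}.
\]
\end{theorem}

Convergence proofs for the Landweber iteration and related methods commonly use
the tangential cone condition \cite{HNS}
\begin{equation}\label{tcc}
 \norm{A(f)-A(f_0)-A'(f_0)(f-f_0)}\le\eta\norm{A(f)-A(f_0)}.
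\end{equation}
A weaker version \cite{Sch} implies that
$\inner{A'(f_0)(f-f_0),A(f)-A(f_0)}\ge0$. For impedance tomography,
\eqref{tcc} has been established in finite-dimensional settings \cite{LR} and
under additional conditions on the pair of conductivities \cite{Kin}. As far as
we know, its validity in a full neighborhood was undecided.

\begin{corollary}\label{cor:tcc}
Let $f_0$ be as in Theorem~\ref{thm:invisible}, for instance $f_0=0$. Take norms
and inner products of data in $L^2(X)$, and let $\mathcal U$ be any neighborhood
of $f_0$ in $\HH_1$.
\begin{enumerate}[(i)]
\item There is no $\eta<\infty$ such that \eqref{tcc} holds for all
$f\in\mathcal U$. This remains true if $\norm{A(f)-A(f_0)}$ is replaced by any
positive power of it.
\item There is $f\in\mathcal U$ with
$\inner{A'(f_0)(f-f_0),A(f)-A(f_0)}<0$.
\end{enumerate}
\end{corollary}

By (ii), a Landweber step from $f_0$ with the exact data $A(f)$ increases the
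distance to $f$, for every step size.

\section{Convergence rates}\label{sec:rates}

\subsection{Upper rates of convergence}
A minimizer in \eqref{tik} exists, because $\DD(A)$ is closed and convex and
$\HH_1$ embeds compactly into $L^\infty$. The next theorem applies to any
measurable choice of it. It is proved in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:upper}
Let $\la=m^{-\theta}$ with $0<\theta<1/2$. For all $R>0$, $s\ge0$,
$\psi\in H^\al(\TT^d)$ and $m\ge2$,
\begin{align*}
 \sup_{f\in\FF_R}\big(\EE_f\norm{f_{m,\la}-f}_{-s}^2\big)^{1/2}
 &\le C(\log m)^{-\min(\al+s,2\al)},\\
 \sup_{f\in\FF_R}\big(\EE_f|\inner{f_{m,\la}-f,\psi}|^2\big)^{1/2}
 &\le C\norm\psi_\al(\log m)^{-2\al}.
\end{align*}
\end{theorem}

The estimator does not depend on $s$, $\psi$, $R$, $\sigma$ or $\varrho$. No
source condition and no smallness condition is needed.

\subsection{Lower rates of convergence}
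The following bounds hold for all estimators. They are proved in
Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $f_0$, $O$ and $\eps$ be as in Theorem~\ref{thm:invisible}, and put
$\mathcal U=\{f\in\DD(A):\norm{f-f_0}_\al\le\eps\}$. Let
$\psi\in C(\overline\Omega_0)$ be real and not identically zero on $O$, and let
$s\ge0$. Then there is $c>0$ such that
\begin{align*}
 \liminf_{m\to\infty}\ \inf_{\hat L}\ \sup_{f\in\mathcal U}\
 \PP_f\big\{|\hat L-\inner{f,\psi}|>c(\log m)^{-2\al}\big\}&\ge\tfrac12,\\
 \liminf_{m\to\infty}\ \inf_{\tilde f}\ \sup_{f\in\mathcal U}\
 \PP_f\big\{\norm{\tilde f-f}_{-s}>c(\log m)^{-\min(\al+s,2\al)}\big\}
 &\ge\tfrac12 .
\end{align*}
\end{theorem}

Taking $f_0=0$, $O=\Omega_0$ and $\eps=R$, we obtain the main result.

\begin{corollary}\label{cor:minimax}
Let $R>0$ and $s\ge0$, and let $\psi\in H^\al(\TT^d)$ be real and not identically
zero on $\Omega_0$. Over $\FF_R$, the minimax root mean square error is of exact
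order $(\log m)^{-2\al}$ for $\inner{f,\psi}$, and of exact order
$(\log m)^{-\min(\al+s,2\al)}$ for $f$ in $H^{-s}$. Tikhonov regularization
attains these rates simultaneously.
\end{corollary}

In Theorem~\ref{thm:lower} the unfavorable conductivity may change with $m$. The
barrier persists for one fixed conductivity.

\begin{theorem}\label{thm:individual}
Let $R>0$, let $\psi\in C(\overline\Omega_0)$ be real and non-zero, and let
$0<r_m=o((\log m)^{-2\al})$. For every sequence of estimators $\hat L_m$ there is
$f\in\FF_R$ such that $\PP_f\{|\hat L_m-\inner{f,\psi}|>r_m\}>1/4$ for infinitely
many $m$.
\end{theorem}

\subsection{Rates for the linearized problem}
For comparison we record what Calder\'on's argument \cite{Cal} gives when $A$ is
replaced by $A'(0)$. The proof is in Appendix~\ref{app:upper}.

\begin{proposition}\label{prop:lin}
Suppose that $y_i=(A'(0)f)(x_i)+\eps_i$ and that $\varrho$ is known. Uniformly
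over $f\in\FF_R$, each coefficient $\hat f(\xi)$, including $\hat f(0)=\int f$,
can be estimated with root mean square error $O(m^{-1/2})$. For every $s\ge0$,
the function $f$ can be estimated in $H^{-s}$ with error $O((\log m)^{-\al-s})$.
\end{proposition}

\section{Discussion}\label{sec:disc}

\subsubsection*{Origin of the exponent}
Let $u$ be $\ga$-harmonic with the boundary values of the coordinate function
$z_1$. Since $u-z_1\in H_0^1(\Omega)$,
\[
 \int f=\inner{(\Lambda_\ga-\Lambda_1)z_1,z_1}+\int\ga\,|\nabla(u-z_1)|^2 .
\]
The first term can be estimated at rate $m^{-1/2}$. The second is of quadratic
order in $f$ and is lost on linearization. The data resolve frequencies up to
$n\asymp\log m$, and the unresolved part of $f$ may have $L^2$-norm $n^{-\al}$.
This suggests an uncertainty $n^{-2\al}$. A proof has to cancel the quadratic and
all higher terms in the data to exponential accuracy, without cancelling them in
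the mean. We do this by a parametrization of radial conductivities in which the
data are exactly odd, followed by the Borsuk--Ulam theorem.

\subsubsection*{Relation to source conditions}
The polynomial rates of \cite{RBM} do not conflict with our results. They require
$f_\rho$, minus the initial guess, to lie in the range of a power of the
linearized normal operator. Theorem~\ref{thm:lower} shows that no finite amount
of Sobolev smoothness can replace this requirement, even if only one number is to
be estimated and the class is an arbitrarily small ball around $f=0$.

\subsubsection*{Confidence intervals}
The two laws used in the proof of Theorem~\ref{thm:lower} are asymptotically
indistinguishable. Hence an interval for $\inner{f,\psi}$ with coverage $1-\eta$
on $\FF_R$ has length at least $c(\log m)^{-2\al}$ at $f=0$, with probability at
least $1-2\eta-o(1)$. Intervals of length $O(m^{-1/2})$ derived from the Fisher
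information cannot have uniform coverage.

\subsubsection*{Limitations}
We have not optimized the condition $\al\ge d+5$. It is used only for the upper
bounds; the proof of Theorem~\ref{thm:invisible} works for all integers
$\al>d/2$. The constant in Theorem~\ref{thm:stab} comes from a compactness
argument and is not explicit. The local statements require $f_0$ to be constant
on some open set, and we do not know whether they hold around every $f_0$.
Corollary~\ref{cor:tcc} rules out the usual convergence proofs for the Landweber
iteration, but it does not show that the iteration diverges.

\appendix

\section{Notation and auxiliary estimates}\label{app:aux}

We use that $H^s$ is an algebra for $s>d/2$, the product estimate
$\norm{vw}_{H^s}\le C(\norm v_{H^s}\norm w_\infty+\norm v_\infty\norm w_{H^s})$,
and the corresponding bound for smooth functions of an element of $H^s$. Fix
$\chi\in C_c^\infty(\Omega)$ with $\chi=1$ near $\overline\Omega_0$. For
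$\ga=1+f$ let $q=\ga^{-1/2}\Delta\ga^{1/2}$. Then $u$ is $\ga$-harmonic if and
only if $v=\ga^{1/2}u$ solves $\Delta v=qv$. For $f\in\FF_R$ the potential $q$ is
supported in $\overline\Omega_0$, and $\norm q_{\al-2}\le C$.

\begin{proof}[Proof of Proposition~\ref{prop:forward}]
For $U\in H^1(\Omega_0)$ define $\mathcal C_fU\in H_0^1(\Omega)$ by
\[
 \int_\Omega\ga\nabla(\mathcal C_fU)\cdot\nabla v
 =-\int_{\Omega_0}f\nabla U\cdot\nabla v,\qquad v\in H_0^1(\Omega).
\]
By the Lax--Milgram lemma and a Neumann series, the operator $\mathcal C_f$
depends analytically on $f\in L^\infty(\Omega_0)$. It is bounded on $\DD(A)$,
and so is each of its derivatives. Let $P_p$ be the Poisson kernel of $\Omega$
with pole $p$, and put $u_p=P_p+\mathcal C_fP_p$. The $\ga$-harmonic function
with boundary value $\varphi$ is $\int u_p\,\varphi(p)\,dp$. Hence \eqref{aless}
gives
\begin{equation}\label{kernels}
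 A(f)(p,p')=\int f\,\nabla u_p\cdot\nabla P_{p'},\qquad
 (A'(f)h)(p,p')=\int h\,\nabla u_p\cdot\nabla u_{p'} .
\end{equation}
The map $p\mapsto P_p$ is smooth from $\partial\Omega$ to $H^1(\Omega_0)$, and
all assertions follow.
\end{proof}

The next lemma gives the complex geometrical optics solutions of \cite{SU}. We
use H\"ahner's periodic construction \cite{Hah} and keep track of higher
derivatives.

\begin{lemma}\label{lem:cgo}
Let $f\in\FF_R$. If $\zeta\in\mathbb C^d$ satisfies $\zeta\cdot\zeta=0$ and
$|\zeta|\ge C(R)$, there is a $\ga$-harmonic function $u=e^{\zeta\cdot z}w$ with
\[
 \norm{w-\ga^{-1/2}}_{H^{\al-2}(\Omega)}\le C|\zeta|^{-1},\qquad
 \norm w_{H^{\al-1+j}(\Omega)}\le C|\zeta|^j\quad(j=0,1,2).
\]
\end{lemma}

\begin{proof}
Rotate so that $\operatorname{Re}\zeta$ is parallel to $e_1$. On a large cube
$[-L,L]^d$ use Fourier series with frequencies
$k\in\frac\pi L(\ZZ^d+\frac12e_1)$. The symbol of $\Delta+2\zeta\cdot\nabla$ has
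imaginary part $2\operatorname{Re}\zeta\cdot k$, of modulus at least $c|\zeta|$.
So the inverse has norm at most $C/|\zeta|$ in each of the associated Sobolev
spaces. Multiplication by $q$ is bounded on $H^{\al-2}$. A Neumann series
therefore solves
\[
 \Delta r+2\zeta\cdot\nabla r=q(1+r),\qquad \norm r_{H^{\al-2}}\le C/|\zeta|.
\]
Put $w=\ga^{-1/2}(1+r)$. The equation bounds $\Delta r$ in $H^{\al-3}$, so
interior regularity bounds $r$ and $w$ in $H^{\al-1}$ on a smaller cube. Next,
\[
 \Delta w=-2\zeta\cdot\nabla w-\nabla\log\ga\cdot(\nabla w+\zeta w),
\]
with $\nabla\log\ga$ bounded in $H^{\al-1}$. Two more applications of interior
regularity each gain one derivative at the cost of a factor $C|\zeta|$.
\end{proof}

\begin{lemma}\label{lem:prod}
There is $M_0=M_0(R)\ge1$ such that the following holds. Let $f_1,f_2\in\FF_R$,
$\ga_j=1+f_j$ and $W=(\ga_1\ga_2)^{1/2}$. For each $\xi\in\ZZ^d$ with
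$|\xi|\ge M_0$ there are $\ga_j$-harmonic functions $u_j$ and a function
$r_\xi\in H^\al(\TT^d)$ such that
$\norm{u_1}_{H^1(\Omega)}\norm{u_2}_{H^1(\Omega)}\le Ce^{C_1|\xi|}$ and
\begin{equation}\label{product}
 W\nabla u_1\cdot\nabla u_2=-\tfrac12|\xi|^2e^{-i\xi\cdot z}(1+r_\xi)
 \quad\text{near }\overline\Omega_0 .
\end{equation}
Moreover, for $-\al\le s<\al-2-d/2$ and all $g\in H^s(\TT^d)$,
\begin{equation}\label{gain}
 \sum_{|\xi|\ge M_0}\inner\xi^{2s+2}\,
 |\inner{g,e^{-i\xi\cdot z}r_\xi}|^2\le C\norm g_s^2 .
\end{equation}
The constants do not depend on $f_1,f_2$.
\end{lemma}

\begin{proof}
Choose $\xi^\perp\in\RR^d$ orthogonal to $\xi$ and of the same length, and put
$\zeta_{1,2}=\frac12(\pm\xi^\perp-i\xi)$. Then $\zeta_j\cdot\zeta_j=0$,
$\zeta_1+\zeta_2=-i\xi$ and $\zeta_1\cdot\zeta_2=-|\xi|^2/2$. Take
$u_j=e^{\zeta_j\cdot z}w_j$ from Lemma~\ref{lem:cgo}, and set
\[
 V_j=\zeta_jw_j+\nabla w_j,\qquad
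 r_\xi=-\chi\,\big(2|\xi|^{-2}\,W\,V_1\cdot V_2+1\big).
\]
Then \eqref{product} holds. In $H^{\al-2}(\Omega)$ we have
$V_1\cdot V_2=\zeta_1\cdot\zeta_2\,w_1w_2+O(|\xi|)$ and
$Ww_1w_2=1+O(|\xi|^{-1})$. Also $\norm{V_j}_\infty\le C|\xi|$ and
$\norm{V_j}_{H^\al(\Omega)}\le C|\xi|^2$, so that
$\norm{V_1\cdot V_2}_{H^\al(\Omega)}\le C|\xi|^3$. Consequently
\[
 \norm{r_\xi}_{\al-2}\le C|\xi|^{-1},\qquad\norm{r_\xi}_\al\le C|\xi| .
\]
With the weight $\omega_\xi(k)=|\xi|\inner k^{\al-2}(1+|k|/|\xi|)^2$, these two
bounds give $\sum_k\omega_\xi(k)^2|\hat r_\xi(k)|^2\le C$. By Parseval's identity
and the Cauchy--Schwarz inequality,
\[
 |\inner{g,e^{-i\xi\cdot z}r_\xi}|^2
 \le C\sum_{\eta\in\ZZ^d}|\hat g(\eta)|^2\,\omega_\xi(\xi-\eta)^{-2}.
\]
It remains to show that
$\inner\xi^{s+1}\inner\eta^{-s}/\omega_\xi(\xi-\eta)$ is square summable in
$\xi$, uniformly in $\eta$. With $k=\xi-\eta$, this quantity is at most
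\[
 C\,(\inner\xi/\inner\eta)^s\,\inner k^{2-\al}(1+|k|/|\xi|)^{-2}.
\]
If $s\ge0$, then $\inner\xi\le C\inner\eta\inner k$ gives the bound
$C\inner k^{s+2-\al}$. This is square summable because $s<\al-2-d/2$. If
$-\al\le s<0$, then $\inner\eta/\inner\xi\le1+|k|/|\xi|$ gives the bound
\[
 C\inner k^{2-\al}(1+|k|/|\xi|)^{\al-2}\le C(\inner k^{2-\al}+|\xi|^{2-\al}).
\]
This is square summable because $\al-2>d/2$.
\end{proof}

The following density statement is due to Sylvester and Uhlmann \cite{SU} for
$d\ge3$ and to Bukhgeim \cite{Buk} for $d=2$. We recall their arguments in the
form needed here.

\begin{lemma}\label{lem:dense}
Let $f\in\FF_R$ and $\beta\in C_c^1(\Omega)$. If $\int\beta v_1v_2=0$ for all
solutions $v_1,v_2\in H^1(\Omega)$ of $\Delta v=qv$, then $\beta=0$.
\end{lemma}

\begin{proof}
If $d\ge3$, each $\xi$ can be written as $-i\xi=\zeta_1+\zeta_2$ with
$\zeta_j\cdot\zeta_j=0$ and $|\zeta_j|$ arbitrarily large. The products given by
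Lemma~\ref{lem:cgo} tend uniformly to $e^{-i\xi\cdot z}$, so $\hat\beta=0$.

Let $d=2$, and identify $\RR^2$ with $\mathbb C$. Let $T$ and $\bar T$ be the
Cauchy transforms on a disc containing $\overline\Omega$, which are right
inverses of $\bar\partial$ and $\partial$. They map $L^{4/3}$ to $L^4$ and $L^4$
to $W^{1,4}$. For $z_0\in\Omega$ and large $\tau$ put $\Phi=\tau(z-z_0)^2$ and
$\mathsf e=e^{i(\Phi+\bar\Phi)}$. For $b\in W^{1,4}$ supported in $\Omega$,
\begin{equation}\label{osc}
 \norm{\bar T(\mathsf eb)}_{L^4}+\norm{T(\mathsf eb)}_{L^4}
 \le C\tau^{-3/4}\norm b_{W^{1,4}}.
\end{equation}
Indeed, let $\chi_\tau$ be a cut-off at scale $\tau^{-1/2}$ around $z_0$, and let
$b_1=(1-\chi_\tau)b/(2i\tau(z-z_0))$. Then
$\bar T(\mathsf eb)=\mathsf eb_1+\bar T(\mathsf e\chi_\tau b-\mathsf e\,\partial b_1)$.
Each of $\norm{b_1}_{L^4}$, $\norm{\chi_\tau b}_{L^{4/3}}$ and
$\norm{\partial b_1}_{L^{4/3}}$ is at most $C\tau^{-3/4}\norm b_{W^{1,4}}$. The
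case of $T$ is symmetric.

Since $q\in C^1$, \eqref{osc} shows that
$\mu_1=1+\frac14T(\bar{\mathsf e}\,\bar T(\mathsf eq\mu_1))$ has a solution with
$\norm{\mu_1-1}_{W^{1,4}}\le C\tau^{-3/4}$. Define $\mu_2$ in the same way with
$T$ and $\bar T$ exchanged. Then $v_1=e^{i\Phi}\mu_1$ and
$v_2=e^{i\bar\Phi}\mu_2$ solve $\Delta v=qv$. Moving the outer Cauchy transform
onto $\beta\mathsf e$ and using \eqref{osc} twice gives
$\int\beta\mathsf e(\mu_j-1)=O(\tau^{-3/2})$. The term with
$(\mu_1-1)(\mu_2-1)$ is of the same order. Hence
$\tau\int\beta\mathsf e\to0$, uniformly in $z_0\in\Omega$. As a function of
$z_0$, the integral $\frac{2\tau}\pi\int\beta\mathsf e$ is obtained from $\beta$
by a unimodular Fourier multiplier that tends to $1$ pointwise. So it converges
to $\beta$ in $L^2$, and $\beta=0$.
\end{proof}

\section{Proof of the stability results}\label{app:stab}

We first show that the linearization is injective on distributions of order
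$-\al$.

\begin{lemma}\label{lem:inj}
Let $f\in\FF_R$ and $\ga=1+f$, and let $g\in H^{-\al}(\TT^d)$ be supported in
$\overline\Omega_0$. If $\inner{g,\chi\ga\nabla u_1\cdot\nabla u_2}=0$ for all
$\ga$-harmonic $u_1,u_2$, then $g=0$.
\end{lemma}

\begin{proof}
The pairing makes sense because $u_j\in H^{\al+1}_{\rm loc}(\Omega)$.
Lemma~\ref{lem:prod} with $f_1=f_2=f$ gives
$\hat g(\xi)=-\inner{g,e^{-i\xi\cdot z}r_\xi}$ for $|\xi|\ge M_0$. By
\eqref{gain}, $g\in H^s$ implies $g\in H^{s+1}$ whenever
$-\al\le s<\al-2-d/2$. So $g\in H^s$ for all $s<\al-1-d/2$. As $\al\ge d+5$, it
follows that $g\in C^3$. Thus $\beta=\ga^{-1}\dv(\ga\nabla g)$ belongs to
$C_c^1(\Omega)$. From
$2\ga\nabla u_1\cdot\nabla u_2=\dv(\ga\nabla(u_1u_2))$ we obtain
\[
 0=\int g\,\dv(\ga\nabla(u_1u_2))=\int\beta\,(\ga^{1/2}u_1)(\ga^{1/2}u_2).
\]
Lemma~\ref{lem:dense} gives $\beta=0$. Then $\int\ga|\nabla g|^2=0$, and $g=0$.
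\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Put $g=(f_1-f_2)/W$, with $W$ as in Lemma~\ref{lem:prod}. Then
$\norm g_\al\le C$. By the algebra property and duality,
$\norm{f_1-f_2}_{-\al}\le C\norm g_{-\al}$. So it suffices to bound
$\norm g_{-\al}$.

\emph{Step 1: high frequencies.} By \eqref{aless} and \eqref{product},
\[
 |\hat g(\xi)|\le C\delta e^{C_1|\xi|}+|\inner{g,e^{-i\xi\cdot z}r_\xi}|,
 \qquad|\xi|\ge M_0 .
\]
Let $\tau=\log(1/\delta)/(2C_1)$. For $|\xi|\le\tau$ we use this inequality and
\eqref{gain} with $s=-\al$. For $|\xi|>\tau$ we use $\norm g_\al\le C$. For every
$M\ge M_0$ this gives
\begin{equation}\label{tail}
 \Big(\sum_{|\xi|\ge M}\inner\xi^{-2\al}|\hat g(\xi)|^2\Big)^{1/2}
 \le C\delta^{1/2}+C\tau^{-2\al}+\frac CM\norm g_{-\al},
\end{equation}
where $C$ does not depend on $M$.

\emph{Step 2: compactness.} Suppose that the theorem is false. Then there are
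$f_1^n,f_2^n,\delta_n$ satisfying its hypotheses for which the corresponding
functions $g_n$ obey $\norm{g_n}_{-\al}(\log(1/\delta_n))^{2\al}\to\infty$. In
particular $\delta_n\to0$. Let $g_n^*=g_n/\norm{g_n}_{-\al}$. By \eqref{tail},
\[
 \limsup_{n\to\infty}\sum_{|\xi|\ge M}\inner\xi^{-2\al}|\hat g_n^*(\xi)|^2
 \le CM^{-2}\qquad\text{for all }M\ge M_0 .
\]
Hence a subsequence converges \emph{strongly} in $H^{-\al}$ to some $g^*$. This
limit is supported in $\overline\Omega_0$ and has norm $1$. Along a further
subsequence, $f_1^n$ and $f_2^n$ converge uniformly to elements of $\FF_R$ that
have the same Dirichlet-to-Neumann map. By the uniqueness theorems
\cite{SU,Nach}, the two limits are one function $f$. Put $\ga=1+f$.

\emph{Step 3: the limit.} Let $u_1,u_2$ be $\ga$-harmonic, and let $u_j^n$ be
$(1+f_j^n)$-harmonic with the same boundary values as $u_j$. Then $u_j^n\to u_j$
in $H^1(\Omega)$. By interior regularity the $u_j^n$ are bounded in $H^{\al+1}$
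near the support of $\chi$. So $\chi W_n\nabla u_1^n\cdot\nabla u_2^n$ is bounded
in $H^\al$ and converges in $L^1$ to $\chi\ga\nabla u_1\cdot\nabla u_2$. It
therefore converges weakly in $H^\al$. By \eqref{aless},
\[
 |\inner{g^*,\chi\ga\nabla u_1\cdot\nabla u_2}|
 =\lim_{n\to\infty}|\inner{g_n^*,\chi W_n\nabla u_1^n\cdot\nabla u_2^n}|
 \le\lim_{n\to\infty}\frac{C\delta_n}{\norm{g_n}_{-\al}}=0 .
\]
Lemma~\ref{lem:inj} gives $g^*=0$, a contradiction.
\end{proof}

The next proof reduces radial conductivities to a Riccati equation, as in layer
stripping \cite{Syl}. For $d=2$ the symmetry that we use is Keller's duality
$\ga\mapsto1/\ga$ \cite{Kel}. The identity \eqref{miura}, which is of Miura type,
provides a substitute in higher dimensions. Perturbations that are invisible to
a fixed finite set of measurements were constructed by a fixed point method in
\cite{CHS}. Here we need quantitative control as the number of measurements
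grows.

\begin{proof}[Proof of Theorem~\ref{thm:invisible}]
After multiplying $\psi$ by a constant, choose a ball $B=B(z_0,r_0)$ with
$\overline B\subset O$ on which $|\psi-1|\le1/(2d)$. Let $c_0$ be the value of
$\ga_0=1+f_0$ on $O$. Write $t=\log(|z-z_0|/r_0)$ and $\nu=(d-2)/2$.

\emph{Step 1: conductivities with odd data.} For a real
$a\in C_c^\infty(-2,-1)$ define
\[
 E(t)=2\nu\int_t^\infty(\cosh a(t')-1)\,dt',\qquad
 \ga_a(z)=e^{a(t)-E(t)}.
\]
The function $\ga_a$ is smooth, constant for $t\le-2$, and equal to $1$ for
$t\ge-1$. Note that $E$ is unchanged when $a$ is replaced by $-a$.

Let $Y_k$ be a spherical harmonic of degree $k\ge1$. The function $U(t)Y_k$ is
$\ga_a$-harmonic if and only if
\[
 (IU')'=k(k+2\nu)IU,\qquad I=\ga_ae^{2\nu t}.
\]
Put
\[
 F=\frac{I'}{2I}=\frac{a'}2+\nu\cosh a,\qquad G=\frac{a'}2+\nu\sinh a .
\]
Since $F-G=\nu e^{-a}$ and $F+G=a'+\nu e^a$, we have
\begin{equation}\label{miura}
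 F'+F^2=G'+G^2+\nu^2 .
\end{equation}
With $\kappa=k+\nu$, the equation for $v=I^{1/2}U$ therefore reads
\[
 v''=\big(F'+F^2+k(k+2\nu)\big)v=(G'+G^2+\kappa^2)\,v .
\]
Let $\vartheta_k$ be the solution of
\begin{equation}\label{riccati}
 \vartheta_k'=-2G-2\kappa\sinh\vartheta_k,\qquad
 \vartheta_k(t)=0\ \text{ for }t\le-2 .
\end{equation}
The last term has the sign opposite to $\vartheta_k$. So the solution is global,
and $|\vartheta_k|\le2\int|G|$. Differentiation shows that a function with
$v'/v=G+\kappa e^{\vartheta_k}$ solves the equation for $v$. For $t\le-2$ the
corresponding $U$ is a multiple of $e^{kt}$, so it is the solution that is regular
at $z_0$. At $t=0$ we have $U'/U=\kappa e^{\vartheta_k(0)}-\nu$. Thus the
Dirichlet-to-Neumann map $\Lambda^B_{\ga_a}$ of the ball has the eigenvalue
\begin{equation}\label{eig}
 r_0^{-1}\big(k+\kappa(e^{\vartheta_k(0)}-1)\big)
\end{equation}
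on spherical harmonics of degree $k$, whereas $\Lambda_1^B$ has the eigenvalue
$k/r_0$. Both vanish on constants. Replacing $a$ by $-a$ changes the sign of $G$.
By \eqref{riccati}, \emph{the number $\vartheta_k(0)$ is an odd continuous
function of $a$.}

\emph{Step 2: choice of the profile.} Fix a non-zero $b\in C_c^\infty(0,1)$. Let
$\mathcal V_n$ be the span of the $n+1$ functions $b((n+1)(t+2)-j)$,
$0\le j\le n$. Their supports are disjoint, so for $a\in\mathcal V_n$
\[
 \norm a_{H^\al(\RR)}\le Cn^\al\norm a_{L^2},\qquad
 \norm a_\infty\le Cn^{1/2}\norm a_{L^2}.
\]
Let $0<\eps_1\le1$. The map $a\mapsto(\vartheta_1(0),\dots,\vartheta_n(0))$ is
odd and continuous from the $n$-dimensional sphere
$\{a\in\mathcal V_n:\norm a_{L^2}=\eps_1n^{-\al}\}$ to $\RR^n$. By the
Borsuk--Ulam theorem it vanishes at some $a$, and hence also at $-a$. Put
\[
 h^\pm=c_0(\ga_{\pm a}-1)\in C_c^\infty(B).
\]
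We have $\norm a_{H^\al}\le C\eps_1$, $0\le E\le C\norm a_{L^2}^2$ and
$E'=-2\nu(\cosh a-1)$. It follows that $\norm{h^\pm}_\al\le C\eps_1$ and
$\norm{h^\pm}_\infty\le Cn^{1/2-\al}$. Fix $\eps_1$ so small that
$\norm{h^\pm}_\al\le\eps$. For large $n$ we then have $f_0+h^\pm\in\DD(A)$ and
\[
 \norm{h^\pm}_0\ge c\norm a_{L^2}-C\norm a_{L^2}^2\ge cn^{-\al}.
\]

\emph{Step 3: the data.} For $k\le n$ the eigenvalue \eqref{eig} equals $k/r_0$.
On $[-1,0]$ we have $G=0$, so \eqref{riccati} gives
$|\vartheta_k(0)|\le e^{-2\kappa}|\vartheta_k(-1)|\le Ce^{-2k}$ for every $k$.
Hence, as quadratic forms, and for both signs,
\[
 (1+\delta_n)^{-1}\Lambda_1^B\le\Lambda^B_{\ga_{\pm a}}
 \le(1+\delta_n)\Lambda_1^B,\qquad\delta_n=Ce^{-2n}.
\]
Let $\ga=\ga_0+h^\pm$. It equals $c_0\ga_{\pm a}$ in $B$ and $\ga_0$ outside $B$.
Let $u_0$ be $\ga_0$-harmonic with boundary value $\varphi$. Replace $u_0$ inside
$B$ by the $\ga$-harmonic function with the same trace on $\partial B$. The
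Dirichlet principle and \eqref{deriv} give
\[
 \inner{\Lambda_\ga\varphi,\varphi}-\inner{\Lambda_{\ga_0}\varphi,\varphi}
 \le\delta_n\int_B\ga_0|\nabla u_0|^2\le C\delta_n\norm\varphi_{L^1}^2 .
\]
The same argument applies with $\ga$ and $\ga_0$ exchanged. By polarization,
\[
 |\inner{(\Lambda_\ga-\Lambda_{\ga_0})\varphi,\varphi'}|
 \le C\delta_n\norm\varphi_{L^1}\norm{\varphi'}_{L^1}.
\]
Therefore $\norm{A(f_0+h^\pm)-A(f_0)}_\infty\le Ce^{-2n}$.

\emph{Step 4: the average.} Let $N=\int_B(\cosh a-1)\,dz$. Then
$N\asymp\norm a_{L^2}^2\asymp n^{-2\al}$ and $0\le E\le CN$. In polar coordinates
$dz$ is proportional to $e^{dt}\,dt$, so Fubini's theorem gives
\[
 \int_BE\,dz=\frac{2\nu}d\,N=\Big(1-\frac2d\Big)N .
\]
Moreover,
\[
 \frac{h^++h^-}{2c_0}=e^{-E}\cosh a-1
 =(\cosh a-1)-E+O\big(E^2+E(\cosh a-1)\big).
\]
Using $|\psi-1|\le1/(2d)$ we obtain
\[
 \int\frac{h^++h^-}{2c_0}\,\psi
 \ge\Big(1-\frac1{2d}\Big)N-\Big(1+\frac1{2d}\Big)\Big(1-\frac2d\Big)N-CN^2
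 \ge\frac Nd-CN^2 .
\]
For large $n$, one of $h^+,h^-$ therefore satisfies $\int h\psi\ge cn^{-2\al}$.
We take it as $h_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tcc}]
Write $A'=A'(f_0)$, and fix a non-zero $b\in C_c^\infty(O)$ with $b\ge0$. By
unique continuation, a non-constant $(1+f_0)$-harmonic function is not constant
on any open set. So \eqref{deriv} shows that $A'b\ne0$. Put
\[
 \psi(z)=\int_X(A'b)(p,p')\,\nabla u_p(z)\cdot\nabla u_{p'}(z)\,dp\,dp'.
\]
The $u_p$ are harmonic in $O$, so $\psi$ is continuous there. By \eqref{kernels},
$\int h\psi=\inner{A'h,A'b}$ for $h\in C_c^\infty(O)$. Taking $h=b$ shows that
$\psi\not\equiv0$ on $O$. Let $h_n$ be given by Theorem~\ref{thm:invisible} for
this $\psi$ and a small $\eps$.

Then $\norm{A'h_n}\ge cn^{-2\al}$, while
$\norm{A(f_0+h_n)-A(f_0)}\le Ce^{-2n}$. This proves (i).

For (ii), let $f=f_0+h_n+s_nb$ with $s_n=\pm e^{-n}$.
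Proposition~\ref{prop:forward} gives
$\norm{A'h_n}\le C\norm{h_n}_\infty^2+Ce^{-2n}\le Cn^{1-2\al}$ and
\[
 A(f)-A(f_0)=s_n\big(A'b+O(n^{1/2-\al})\big),\qquad
 A'(f-f_0)=A'h_n+O(e^{-n}).
\]
The inner product of these two elements is
$s_n\big(\int h_n\psi+O(n^{3/2-3\al})\big)$, and the error term is
$o(n^{-2\al})$. For large $n$ a suitable sign of $s_n$ makes it negative.
\end{proof}

\section{Proof of upper rates}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We begin as in the consistency proof of \cite{RBM}. Let $K_x\in\HH_2$ represent
evaluation at $x$, and put
\[
 \Theta=\Big\|\frac1m\sum_i\eps_iK_{x_i}\Big\|_{\HH_2}
 +\Big\|\frac1m\sum_iK_{x_i}\otimes K_{x_i}
 -\EE(K_{x_1}\otimes K_{x_1})\Big\|_{HS}.
\]
Both terms are norms of averages of independent centered Hilbert space valued
variables with bounded second moments. So $\EE\Theta^2\le C/m$. Let
$v=A(f_{m,\la})-A(f)$. By Proposition~\ref{prop:forward},
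$\norm v_{\HH_2}\le C$. Comparing the values of the Tikhonov functional at
$f_{m,\la}$ and $f$ gives
\[
 \frac1m\sum_iv(x_i)^2+\la\norm{f_{m,\la}}_\al^2
 \le\la R^2+\frac2m\sum_i\eps_iv(x_i).
\]
Consequently
\[
 \int_Xv^2\varrho+\la\norm{f_{m,\la}}_\al^2\le\la R^2+C_2\Theta .
\]
The event $C_2\Theta\le\la$ fails with probability at most $Cm^{2\theta-1}$. On
this event, $f_{m,\la}\in\FF_{R+1}$ and $\norm v_{L^2(X)}\le Cm^{-\theta/2}$. So
for large $m$, \eqref{stab-s} gives
$\norm{f_{m,\la}-f}_{-s}\le C(\log m)^{-\min(\al+s,2\al)}$. In all cases
$\norm{f_{m,\la}-f}_{-s}\le C$, because $\DD(A)$ is bounded in $L^\infty$. This
proves the first bound. The second follows from the case $s=\al$ by duality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
If $u,u'$ are harmonic in $\RR^d$, then \eqref{deriv} shows that
\[
 \frac1m\sum_iy_i\,\frac{u(p_i)u'(p_i')}{\varrho(x_i)}
\]
is unbiased for $\int f\nabla u\cdot\nabla u'$. Its variance is at most
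$Cm^{-1}\sup_{\partial\Omega}|u|^2\sup_{\partial\Omega}|u'|^2$. For $\xi=0$ take
for $u$ and $u'$ the first coordinate function. For $\xi\ne0$ take
$e^{\zeta_1\cdot z}$ and $e^{\zeta_2\cdot z}$, with $\zeta_j$ as in
Lemma~\ref{lem:prod}, and divide by $-|\xi|^2/2$. This estimates $\hat f(\xi)$
with variance at most $Ce^{C|\xi|}/m$. Now truncate the Fourier series at
$|\xi|\le c\log m$ with a small $c$. In $H^{-s}$ the stochastic error is
$O(m^{-1/4})$ and the bias is $O((\log m)^{-\al-s})$.
\end{proof}

\section{Proof of lower rates}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $h_n$ from Theorem~\ref{thm:invisible} with $n=\lceil\log m\rceil$, and let
$f_1=f_0+h_n$. The Kullback--Leibler divergence between $\PP_{f_1}$ and
$\PP_{f_0}$ is at most
\[
 \frac m{2\sigma^2}\norm{A(f_1)-A(f_0)}_\infty^2\le Cme^{-4n}\to0 .
\]
By Pinsker's inequality their total variation distance tends to zero. If
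$2r<|\inner{h_n,\psi}|$, no number lies within $r$ of both $\inner{f_0,\psi}$ and
$\inner{f_1,\psi}$. Hence, uniformly over estimators,
\begin{equation}\label{twopoint}
 \sum_{j=0,1}\PP_{f_j}\{|\hat L-\inner{f_j,\psi}|>r\}\ge1-o(1).
\end{equation}
Since $|\inner{h_n,\psi}|\ge cn^{-2\al}$, this proves the first assertion.

For the second, choose $h_n$ for $\psi=1$. Then
$\norm{h_n}_{-s}\ge|\int h_n|\ge cn^{-2\al}$. Also, by interpolation,
\[
 cn^{-\al}\le\norm{h_n}_0
 \le\norm{h_n}_{-s}^{\al/(\al+s)}\norm{h_n}_\al^{s/(\al+s)},
\]
so $\norm{h_n}_{-s}\ge cn^{-\al-s}$. The same two-point argument completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:individual}]
Choose $z_*\in\Omega_0$ with $\psi(z_*)\ne0$. Let $\mathcal X_0$ be the set of
interior points of $\FF_R$ that vanish near $z_*$, and let $\mathcal X$ be its
closure in $\HH_1$. Put
\[
 \mathcal E_N=\big\{f\in\mathcal X:\
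 \PP_f\{|\hat L_m-\inner{f,\psi}|>r_m\}\le\tfrac14\text{ for all }m\ge N\big\}.
\]
For fixed $m$ the map $f\mapsto\PP_f$ is continuous in total variation. By
Fatou's lemma the probability in this definition is lower semicontinuous in $f$.
So $\mathcal E_N$ is closed.

If the theorem were false, the sets $\mathcal E_N$ would cover $\mathcal X$. By
Baire's theorem, one of them would contain a neighborhood in $\mathcal X$ of some
$f_0\in\mathcal X_0$. Choose a ball $O\subset\Omega_0$ with
$z_*\notin\overline O$ on which $f_0=0$ and $\psi\ne0$. For small $\eps$, the
functions $f_0+h_n$ of Theorem~\ref{thm:invisible} lie in $\mathcal X_0$ and in
that neighborhood. For large $m$, \eqref{twopoint} applies with $r=r_m$. Its left
side is then at most $1/2$, a contradiction.
\end{proof}

\end{document}
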